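\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}[1]{{\bf P}^{#1}}
\newcommand{\CC}{{\bf C}}
\newcommand{\prf}{\noindent{\em Proof}. }
\newcommand{\prfend}{\hfill\rule{6pt}{6pt}\par\bigskip}

\begin{document}
\title{The Hilbert function of ideals generated by products of linear forms
in three variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic zero any number of general products of linear
forms in three variables, of any degrees, generate an ideal with the Hilbert
series predicted by Fr\"oberg, and that the quotient has the strong Lefschetz
property. This strengthens Anick's theorem and settles, in three variables,
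the completely split case of a problem of Fr\"oberg, Lundqvist, Oneto and
Shapiro.
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the Hilbert function of an ideal generated by
equations of unions of lines in $\PP2$. Let $R=\CC[x,y,z]$. We call a form
{\it split} if it is a product of linear forms. By {\it general} split forms
$f_1,\ldots,f_r$ of degrees $d_1,\ldots,d_r$ we mean that their
$d_1+\cdots+d_r$ linear factors are chosen in a suitable nonempty Zariski
open set. No ordering of the $d_i$ is assumed.

The first thing one wants to know about an ideal is its dimension in each
degree. For $r$ general forms in $n$ variables, with no factorization imposed,
Fr\"oberg \cite{Fr} conjectured that the quotient has Hilbert series
$$\left[\frac{(1-T^{d_1})\cdots(1-T^{d_r})}{(1-T)^n}\right]_+,\eqno(*)$$
where the brackets delete the first term with a nonpositive coefficient and all
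later terms. This holds for $n=2$ (\cite{Fr}), for $r\le n+1$ (by Stanley's
theorem \cite{St}) and for $n=3$ (Anick, \cite{An}).

The next step is to ask how special the generators can be if $(*)$ is to remain
true. Powers of linear forms are too special. By \cite{EI} their ideals are
dual to linear systems with general multiple base points, so they inherit the
special systems; for instance $(*)$ fails for five cubes in three variables
(see Example \ref{fivecubes}). Fr\"oberg, Lundqvist, Oneto and Shapiro
therefore asked about products of linear forms. Their Problem F in \cite{FLOS}
asks whether $r$ general forms $L_1^{\mu_1}\cdots L_s^{\mu_s}$ give $(*)$,
for a fixed partition $\mu\neq(d)$ of $d$. The basic case is
$\mu=(1,\ldots,1)$, that of general split forms, since every other type is a
specialization of it. In three variables these forms depend on $2d+1$
parameters instead of $\binom{d+2}{2}$, so Anick's theorem gives no
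information about them.

\medskip The following was known about this problem. Any case in which pure
powers give $(*)$ settles all partitions. This covers $r\le n+1$ and, in three
variables, square numbers $r\ge9$ of forms of equal degree (\cite{Ev}); for
arbitrary $r\geq 10$ this route leads to the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture. The maximal rank results
of Nenashev \cite{Ne} apply to every class of forms invariant under changes of
coordinates, but only in certain ranges of $r$ and of the degree. Recently
Shapiro \cite{Sh} showed that Problem F has a negative answer when one part of
$\mu$ is close to $d$, for $5\le r\le8$ ternary forms of large degree. He also
verified by computer that five ternary forms give $(*)$ for every $\mu\ne(d)$
with $d\le14$, except for $\mu=(13,1)$. Wang \cite{Wa} studies the syzygies
which ternary products $L_i^eM_i$ inherit from the powers $L_i^e$, and obtains
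positive results for six products in four variables. To our knowledge the
split case was open in three variables, already for five forms of large degree.

\medskip We settle this case, for all $r$ and with unequal degrees allowed
(Theorem \ref{main}):

\medskip\noindent
{\it If $f_1,\ldots,f_r\in R$ are general split forms of any degrees, then
$R/(f_1,\ldots,f_r)$ has Hilbert series $(*)$ and has the strong Lefschetz
property. The Hilbert series is still $(*)$ if up to four of the $f_i$ are
powers of general linear forms.}

\medskip\noindent
The number four cannot be increased. We do not use Anick's theorem, which in
characteristic zero follows by semicontinuity. We do not decide which other
partitions $\mu$ give $(*)$, nor do we treat more than three variables.

The result comes from a relative statement, Theorem \ref{relative}. Suppose
that a graded quotient $A$ of $R$ has the strong Lefschetz property, and that
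the positive part of the first difference of its Hilbert function is of
decreasing type. Then a sufficiently general split form has maximal rank on
$A$, and the quotient of $A$ by it again has both properties. One can start
from $A=R$, but also from the coordinate ring of any zero-dimensional scheme
with $h$-vector of decreasing type (Corollary \ref{points}).

\medskip The proof has three steps. We first degenerate the multiplication
problem to one about a diagram of monomials, arranged in rows according to the
power of $z$ (Section \ref{diagrams}). We then show that one linear factor
allows us to slide part of the diagram down by one row (Section \ref{one}).
After each slide we change coordinates and degenerate again; this is where it
matters that the factors are independent of each other. Finally we show that
the slides are never obstructed (Section \ref{all}).

Several ingredients are familiar. Adding one generator at a time by way of
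maximal rank properties is standard; see \cite{Fr} and \cite{MM}. The
degeneration in Lemma \ref{degen} is the one underlying generic initial ideals.
Row by row arguments occur in the Horace method \cite{Hi}, in the reduction
method of Dumnicki and Jarnicki \cite{DJ}, and in the recent proof of Nagata's
conjecture (see \cite{Te}). When our diagram is a band of full rows, the
associated matrix is a bivariate Pad\'e matrix of the kind studied in
\cite{CNOS}.

\section{Preliminaries}\label{prelims}

We fix notation and collect the numerical facts needed later. We write
$c_+=\max(c,0)$. A property holds for a {\it very general} choice if it holds
on a countable intersection of nonempty Zariski open sets of an affine space;
over $\CC$ such an intersection is nonempty.

Let $A=R/I$, where $I\ne R$ is a homogeneous ideal, and let $H(t)=\dim A_t$,
so that $H(t)=0$ for $t<0$. A nonzero linear form $\ell$ is a {\it Lefschetz
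element} for $A$ if $\ell^k:A_{t-k}\to A_t$ has maximal rank for all $k\ge1$
and all $t$, that is, if
$$\dim(A/\ell^kA)_t=(H(t)-H(t-k))_+.$$
If there is one, $A$ has the {\it strong Lefschetz property}. We do not require
$A$ to be Artinian. For such an algebra we put
$$h(e)=(H(e)-H(e-1))_+=\dim(A/\ell A)_e.$$

\begin{remark}\label{shape}\rm
The ring $A/\ell A$ is a quotient of a polynomial ring in two variables. By
Macaulay's theorem there is an $a\in\{1,2,\ldots,\infty\}$ such that
$h(e)=e+1$ for $0\le e<a$, and $h(e+1)\le h(e)$ for $e\ge a-1$. Hence $h\le a$,
and $h$ is unimodal: $h(e)\ge\min(h(e'),h(e''))$ for $e'\le e\le e''$. For
$p\ge0$, the set $\{e: h(e)>p\}$ is either empty or an interval of integers
starting at $p$.

Let $\nu=\sup\{e:h(e)>0\}$. Then $H(e)=H(e-1)+h(e)$ for $e\le\nu$, and
$H(e)\le H(e-1)$ for $e>\nu$.
\end{remark}

\begin{defn}\label{adm}\rm
The function $h$ is {\it of decreasing type} if $0<h(e)<h(e-1)$ implies
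$h(e+1)<h(e)$. Equivalently,
$$e\ge a-1\ \hbox{ and }\ 0<h(e)<a\quad\Longrightarrow\quad h(e+1)<h(e).
\eqno(D)$$
We call $A$ {\it admissible} if it has the strong Lefschetz property and $h$ is
of decreasing type. For example, $R$ is admissible.
\end{defn}

For $v\ge0$ and $L\ge1$ we set
$$W_L(v)=h(v)+h(v+1)+\cdots+h(v+L-1).$$

\begin{lem}\label{window}
If $h$ is of decreasing type and $h(v+L-1)>0$, then $W_L(v)\ge W_L(0)$.
\end{lem}

\prf Put $j=v+L-1$. Then
$W_L(v)-W_L(0)=\sum_{i=0}^{L-1}(h(j-i)-h(i))$. The terms with $i\ge v$ cancel
under $i\leftrightarrow j-i$. In the remaining terms $i<j-i$. If $j-i<a$ or
$h(j-i)=a$, then clearly $h(j-i)\ge h(i)$. Otherwise $h$ is strictly decreasing
on $[j-i,j]$ by $(D)$, so $h(j-i)\ge h(j)+i\ge i+1\ge h(i)$.
\prfend

\begin{lem}\label{dectype}
Let $h$ be of decreasing type, let $d\ge1$, and put
$h'(e)=(h(e)-h(e-d))_+$. If $0<h'(e)<h'(e-1)$, then $h'(e+1)<h'(e)$.
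\end{lem}

\prf We may assume $h'(e+1)>0$, so that $h'(i)=h(i)-h(i-d)$ for
$i=e-1,e,e+1$. Since $h(e+1)>h(e+1-d)$, we have $e+1-d<a-1$. So for $i\le e+1$
the difference $h(i-d)-h(i-d-1)$ is $1$ if $i\ge d$, and $0$ otherwise.

Therefore $h'(e)<h'(e-1)$ means that either $h(e)<h(e-1)$, or else
$h(e)=h(e-1)$ and $e\ge d$. In the first case $h(e+1)<h(e)$. In the second case
$h(e+1)\le h(e)$ and $e+1\ge d$. In both cases $h'(e+1)<h'(e)$.
\prfend

\section{From multiplication maps to diagrams}\label{diagrams}

Throughout this section and the next two, $m\ge0$ is a fixed integer, the
degree of the source of our multiplication maps. For a form $f$ and a linear
functional $\lambda$, we write $f^*\lambda$ for the functional
$G\mapsto\lambda(fG)$.

\begin{defn}\label{rho}\rm
Let $t\ge m$, and let $\Lambda$ be a subspace of the dual space $R_t^*$. We
denote by $\rho(\Lambda)$ the largest rank of the map $f^*:\Lambda\to R_m^*$,
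as $f$ runs over the split forms of degree $t-m$ (for $t=m$ we take $f=1$).
\end{defn}

This rank is attained by a general split form. The following properties will
be used repeatedly.

\medskip\noindent
(a) $\rho(\Lambda)$ is invariant under linear changes of coordinates, since
these preserve the set of split forms.

\noindent
(b) If $\Lambda'\subset\Lambda$, then $\rho(\Lambda')\le\rho(\Lambda)$.

\noindent
(c) If $\Lambda^\varepsilon\to\Lambda^0$ in the Grassmannian as
$\varepsilon\to0$, then $\rho(\Lambda^\varepsilon)\ge\rho(\Lambda^0)$ for small
$\varepsilon$. This is semicontinuity of rank, applied to a form $f$ which
attains $\rho(\Lambda^0)$.

\noindent
(d) If $t>m$ and $\ell$ is a linear form, then
$\rho(\Lambda)\ge\rho(\ell^*\Lambda)$.

\medskip For $0\le p\le e\le t$, let $[p,e]_t\in R_t^*$ be the coefficient of
the monomial $x^py^{e-p}z^{t-e}$. For all other $(p,e)$ we set $[p,e]_t=0$.

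\begin{defn}\label{diagdef}\rm
A {\it diagram} is a finitely supported function $b$ on the integers with
$0\le b(e)\le(e+1)_+$. Its {\it cells} are the pairs $(p,e)$ with
$0\le p<b(e)$; such a cell lies in {\it row} $e$ and {\it column} $p$. The
{\it size} of $b$ is $|b|=\sum b(e)$. If $b(e)=0$ for $e>t$, we let
$\Lambda_t(b)$ be the span of the $[p,e]_t$, where $(p,e)$ runs over the cells
of $b$.

We say that $b$ is a {\it segment of $h$ starting at $u$} if $b\le h$, if
$b(e)=0$ for $e<u$, and if $b(e)=h(e)$ whenever $e\ge u$ and $b(e+1)>0$. Thus a
segment is obtained by filling the rows $u,u+1,\ldots$ of $h$ in turn, the last
one possibly only in part.
\end{defn}

Let $F_e\subset R_t^*$ be the span of all $[p,e']_t$ with $e'\ge e$. For
$0\le e\le t+1$ this is the annihilator of the forms divisible by $z^{t-e+1}$.

\begin{lem}\label{degen}
Let $\Lambda\subset R_t^*$, and put
$b(e)=\dim(\Lambda\cap F_e)-\dim(\Lambda\cap F_{e+1})$. Then
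$\rho(\Lambda)\ge\rho(\Lambda_t(b))$.
\end{lem}

\prf Rescaling $x$ and $y$ by $\varepsilon$ multiplies $[p,e]_t$ by
$\varepsilon^e$. As $\varepsilon\to0$, the transforms of $\Lambda$ tend to a
direct sum $\bigoplus\Lambda_e$, where $\Lambda_e$ is a subspace of
$\CC[x,y]_e^*$ of dimension $b(e)$. By (a) and (c) we may assume that $\Lambda$
is this direct sum.

Let $V_e\subset\CC[x,y]_e$ be the annihilator of $\Lambda_e$. It has dimension
$e+1-b(e)$. In characteristic zero the Wronskian of a basis of $V_e$ is
nonzero. So at a general point of $\PP1$ every nonzero member of $V_e$ vanishes
to order less than $\dim V_e$. After a linear change of $x$ and $y$, we may
assume that $y=0$ is such a point for every $e$. Then $V_e$ is complementary
to the span of the monomials $x^py^{e-p}$ with $p<b(e)$. Hence $\Lambda_e$ has
a basis of the form
$$[p,e]_t+\sum_{p'\ge b(e)}c_{p,p'}\,[p',e]_t,\qquad 0\le p<b(e).$$
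Now rescale $x$ by $\varepsilon$ and let $\varepsilon\to0$. The limit is
$\Lambda_t(b)$, and we conclude by (a) and (c).
\prfend

\begin{lem}\label{translate}
Let $z$ be a Lefschetz element for $A=R/I$, let $k\ge1$ and $t>m$, and put
$u=(t-k+1)_+$. There is a segment $b$ of $h$ starting at $u$, of size
$\dim(A/z^kA)_t$ and with $b(e)=0$ for $e>t$, such that multiplication by a
general split form of degree $t-m$,
$$(A/z^kA)_m\to(A/z^kA)_t,$$
has rank at least $\rho(\Lambda_t(b))$.
\end{lem}

\prf Let $\Lambda$ be the annihilator of $(I+(z^k))_t$. The rank in question is
$\rho(\Lambda)$, so by Lemma \ref{degen} we only have to identify the diagram
$b$ of $\Lambda$. We have $\Lambda\subset F_u$, so $b(e)=0$ for $e<u$. For
$u\le e\le t+1$, the space $\Lambda\cap F_e$ is the annihilator of
$(I+(z^{t-e+1}))_t$, and so has dimension $(H(t)-H(e-1))_+$. Thus
$$b(e)=(H(t)-H(e-1))_+-(H(t)-H(e))_+\qquad\hbox{for } u\le e\le t.$$
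By Remark \ref{shape} this is $0$ if $e>\nu$, and it is
$\min\{h(e),(H(t)-H(e-1))_+\}$ if $e\le\nu$. Since $H$ is increasing up to
$\nu$, the diagram $b$ is a segment of $h$ starting at $u$.
\prfend

\section{Sliding a diagram by means of one linear factor}\label{one}

A diagram lying in the rows $e\le m$ is dealt with by a power of $z$. So our
aim is to bring a given diagram down into those rows, using one linear factor
for each step.

\begin{defn}\label{slide}\rm
Let $w\ge1$, and let $b$ be a diagram with $b(e)=0$ for $e<w$. We set
$$(\sigma_wb)(e)=\min(b(e+1),w)+(b(e)-w)_+.$$
In other words, the columns $p<w$ are moved down by one row, the other columns
are left in place, and then the cells of each row are pushed to the left. The
result is a diagram of the same size as $b$, vanishing for $e<w-1$.

We say that $b$ is {\it $w$-anchored} if, for each $p\ge w$, the set
$\{e:b(e)>p\}$ is either empty or an interval starting at $p$.
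\end{defn}

\begin{prop}\label{slideprop}
Let $t>m$, and let $b$ be a $w$-anchored diagram supported in $[w,t]$. Assume
$(\sigma_wb)(t)=0$. Then
$$\rho(\Lambda_t(b))\ge\rho(\Lambda_{t-1}(\sigma_wb)).$$
\end{prop}

\prf Let $\ell=y+\varepsilon z$ with $\varepsilon\ne0$. Then
$$\ell^*[p,e]_t=[p,e-1]_{t-1}+\varepsilon\,[p,e]_{t-1}.$$
We compute $\Lambda^\varepsilon=\ell^*\Lambda_t(b)$ one column at a time.

A nonempty column $p\ge w$ consists of cells $(p,p),\ldots,(p,q)$, and
$q\le t-1$ because $(b(t)-w)_+=(\sigma_wb)(t)=0$. As $[p,p-1]_{t-1}=0$, the
images of these cells are
$$\varepsilon[p,p]_{t-1},\quad [p,p]_{t-1}+\varepsilon[p,p+1]_{t-1},\quad
\ldots,\quad [p,q-1]_{t-1}+\varepsilon[p,q]_{t-1}.$$
Their span is that of $[p,p]_{t-1},\ldots,[p,q]_{t-1}$, whatever the value of
$\varepsilon\ne0$.

A cell $(p,e)$ with $p<w$ has $p<e\le t$. So its image tends to the nonzero
functional $[p,e-1]_{t-1}$ as $\varepsilon\to0$.

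Hence $\Lambda^\varepsilon$ has dimension $|b|$ for small $\varepsilon$, and it
tends to the space $\Lambda^0$ spanned by the $[p,e]_{t-1}$ with
$$p<\min(b(e+1),w)\qquad\hbox{or}\qquad w\le p<b(e).$$
There are $(\sigma_wb)(e)$ of these in row $e$. By (d), (c) and Lemma
\ref{degen}, for small $\varepsilon$ we get
$\rho(\Lambda_t(b))\ge\rho(\Lambda^\varepsilon)\ge\rho(\Lambda^0)\ge
\rho(\Lambda_{t-1}(\sigma_wb))$.
\prfend

\begin{example}\label{fivecubes}\rm
Five general cubes $L_1^3,\ldots,L_5^3$ do not generate $R_4$, although $(*)$
predicts that they do. Indeed, by \cite{EI} the quotient in degree $4$ is dual
to the space of quartics singular at five general points, and this space
contains the square of a conic.

Let us replace one cube by a general split cubic $f$. Put
$A=R/(L_1^3,L_2^3,L_3^3)$ and $z=L_4$, which is a Lefschetz element by
\cite{St}. Here $H=(1,3,6,7,6,3,1)$ and $h=(1,2,3,1)$. For $k=3$, $m=1$ and
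$t=4$, the source and target in Lemma \ref{translate} both have dimension $3$,
and the segment is $(b(0),b(1),b(2))=(0,0,3)$. Two slides give
$$(0,0,3)\ \stackrel{\sigma_2}{\longmapsto}\ (0,2,1)\
\stackrel{\sigma_1}{\longmapsto}\ (1,2,0).$$
The last diagram lies in the rows $e\le1$, so the third factor of $f$ can be
taken to be $z$. Thus $L_1^3,\ldots,L_4^3,f$ generate $R_4$.

Notice that the cell $(2,2)$ is not moved by the first factor. It becomes
movable only when it is pushed to the position $(0,2)$, and this requires the
change of coordinates in Lemma \ref{degen}. That change is not available if all
the factors have to be equal.
\end{example}

\section{Sliding a segment by means of all the factors}\label{all}

A slide can increase the number of nonzero rows, and Proposition
\ref{slideprop} ceases to apply if there are too many of them. The next lemma
shows that, for a segment, this number is controlled by the size alone.

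\begin{lem}\label{iterate}
Let $h$ be of decreasing type, and let $0\le v\le u$ and $L\ge1$. Let $b$ be a
segment of $h$ starting at $u$, supported in $[u,u+L-1]$, with $|b|\le W_L(v)$.
Put $b_u=b$, and $b_{w-1}=\sigma_wb_w$ for $w=u,u-1,\ldots,v+1$. Then $b_w$ is
supported in $[w,w+L-1]$ for $v\le w\le u$, and it is $w$-anchored for
$v<w\le u$.
\end{lem}

\prf We may assume $b\ne0$, so that $\beta=b(u)>0$. We say that $b_w$ is
{\it standard} if there is an $n\ge w$ such that:

\smallskip\noindent
(i) $b_w(e)>w$ for $w\le e\le n$; moreover $b_w(e)=h(e)$ for $w\le e<n$, and
$b_w(n)\le h(n)$;

\noindent
(ii) $b_w(n+1)\le w$, and from row $n+1$ onward $b_w$ decreases strictly until
it reaches $0$, where it stays.

\medskip{\it We first reach a standard diagram.} Suppose $\beta=u+1$, so that
$u<a$. Let $n$ be the last row with $b(n)>u$. Then (i) holds for $b_u$, since
$h$ is unimodal. If $e>n$ and $b(e+1)>0$, then $h(e)=b(e)\le u<a$. This forces
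$e\ge a$, so $b(e+1)\le h(e+1)<b(e)$ by $(D)$. Hence $b_u$ is standard.

Suppose instead $\beta\le u$. Then either $b$ has only one nonzero row, or
$h(u)=\beta\le u$ and so $u\ge a$. In both cases $b$ is nonincreasing from row
$u$ onward, and $\beta\le a$. As long as $w\ge\beta$, there are no cells in the
columns $p\ge w$. So $b_w$ is $w$-anchored, and $\sigma_w$ simply shifts it
down by one row. If $v\ge\beta-1$, this finishes the proof.

Otherwise we arrive at $w=\beta-1$, where $b_w(w)=\beta=h(w)$. Let $n$ be the
last row with $b_w(n)=\beta$. If $n>w$, then $(D)$ forces $\beta=a$. In that
case $h$ equals $a$ on the interval $[a-1,u+n-w]$, which contains $[w,n]$. So
(i) holds. The later rows have length less than $\beta\le a$, and they decrease
strictly by $(D)$. Hence $b_w$ is standard, and it is supported in $[w,w+L-1]$.

\medskip{\it We now make the inductive step.} Let $w>v$, and assume that $b_w$
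is standard and supported in $[w,w+L-1]$. Since $h(w)\ge b_w(w)>w$, we have
$h(e)=e+1$ for $0\le e\le w$.

For $p\ge w$, the set $\{e:b_w(e)>p\}$ is the intersection of $\{e:h(e)>p\}$
with $[w,n-1]$ or with $[w,n]$. So $b_w$ is $w$-anchored, by Remark
\ref{shape}.

The definition of $\sigma_w$ gives
$$b_{w-1}(e)=\left\{\begin{array}{ll}
h(e) & \hbox{if $w-1\le e<n$,}\\
b_w(n)-w+b_w(n+1) & \hbox{if $e=n$,}\\
b_w(e+1) & \hbox{if $e>n$.}
\end{array}\right.$$
From (i) and (ii) we get
$$b_w(n+1)<b_{w-1}(n)\le b_w(n)\le h(n),\qquad
b_{w-1}(n+1)=b_w(n+2)\le w-1.$$
In particular $b_{w-1}$ decreases strictly from row $n$ onward until it reaches
$0$. So $b_{w-1}$ is standard: with the same $n$ if $b_{w-1}(n)\ge w$, and with
$n-1$ in place of $n$ otherwise.

The formula also shows that $b_{w-1}$ is supported in $[w-1,w+L-2]$ unless
$n=w+L-1$. Assume that $n=w+L-1$. As $b_w(n)>w=h(w-1)$, we get
$$|b|=|b_w|=h(w)+\cdots+h(w+L-2)+b_w(n)>W_L(w-1).$$
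On the other hand, for $v\le i\le w-2$ we have $i<i+L\le n$ and
$h(n)>w>h(i)$. Unimodality gives $h(i+L)\ge h(i)$, that is,
$W_L(i+1)\ge W_L(i)$. Therefore $W_L(w-1)\ge W_L(v)\ge|b|$, which is a
contradiction.
\prfend

\begin{prop}\label{maxrank}
Let $A$ be admissible, with Lefschetz element $z$, and let $k,d\ge1$. Then
multiplication by a general split form of degree $d$,
$$(A/z^kA)_m\to(A/z^kA)_{m+d},$$
has maximal rank.
\end{prop}

\prf Put $t=m+d$ and $N(j)=\dim(A/z^kA)_j$, and set
$$s=\min(N(m),N(t)),\qquad u=(t-k+1)_+,\qquad v=(m-k+1)_+,$$
$$L=m+1-v=\min(k,m+1).$$
Then $0\le u-v\le d$. Take the segment given by Lemma \ref{translate}, and
remove cells from its upper end until a segment $b$ of size $s$ remains. By
(b), it is enough to prove that $\rho(\Lambda_t(b))\ge s$.

Since $H(e)-H(e-1)\le h(e)$ for all $e$, we have
$$s\le N(m)=(H(m)-H(m-k))_+\le W_L(v).$$
We claim that $b$ is supported in $[u,u+L-1]$. If $L=k$, then $u+L-1=t$ and
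this is clear. If $L<k$, then $v=0$; so $b(u+L)>0$ would give
$s>W_L(u)\ge W_L(0)\ge s$, by Lemma \ref{window}. This proves the claim.

Thus Lemma \ref{iterate} applies, and gives diagrams $b_u,\ldots,b_v$. Put
$t_w=t-u+w$. We have $t_v\ge m$, and so $w+L-1=m+w-v\le t_w$. Hence $b_w$ is
supported in $[w,t_w]$ for $v\le w\le u$. We can therefore apply Proposition
\ref{slideprop} for $w=u,\ldots,v+1$, and obtain
$$\rho(\Lambda_t(b))\ge\rho(\Lambda_{t_v}(b_v)).$$
Finally, $b_v$ is supported in $[v,m]$. For $e\le m$ the map $(z^{t_v-m})^*$
sends $[p,e]_{t_v}$ to $[p,e]_m$. It is therefore injective on
$\Lambda_{t_v}(b_v)$, so $\rho(\Lambda_{t_v}(b_v))=|b_v|=s$.
\prfend

\begin{example}\label{sextics}\rm
Let $A$ be the quotient of $R$ by three general sixth powers, so that
$h=(1,2,3,4,5,6,4,2)$. Take $k=6$, $d=5$ and $m=4$. Then $N(4)=N(9)=15$, while
$u=4$, $v=0$ and $L=5$. Listing the rows $0,\ldots,6$, we find
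$$\begin{array}{ll}
b_4=(0,0,0,0,5,6,4),\qquad & b_3=(0,0,0,4,5,6,0),\\
b_2=(0,0,3,4,5,3,0), & b_1=(0,2,3,4,5,1,0),\\
b_0=(1,2,3,4,5,0,0). &
\end{array}$$
The last diagram is the whole of $R_4^*$. So four general sixth powers and a
general split quintic generate $R_9$, and they have no syzygy in that degree.
\end{example}

\section{Two theorems}\label{two}

Proposition \ref{maxrank} was proved for all the algebras $A/z^kA$, and not
only for $A$. This is what allows us to pass the strong Lefschetz property on
to the next quotient.

\begin{thm}\label{relative}
Let $A$ be admissible, with Hilbert function $H$, and let $f$ be a very general
split form of degree $d\geq1$. Then $A/fA$ is admissible, and its Hilbert
function is
$$H'(t)=(H(t)-H(t-d))_+.$$
If $A$ has Krull dimension at most $1$, this holds for a general split form $f$.
\end{thm}

\prf Choose coordinates so that $z$ is a Lefschetz element for $A$. Choose $f$
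satisfying the conclusion of Proposition \ref{maxrank} for all $k$ and $m$.
Taking $k>t$ gives the formula for $H'(t)$.

Now fix $k$ and $t$, and put $N(j)=(H(j)-H(j-k))_+$. The cokernel of
$z^k:(A/fA)_{t-k}\to(A/fA)_t$ is $(A/(f,z^k))_t$, which has dimension
$(N(t)-N(t-d))_+$. If this is zero, the map is onto. Otherwise $N(t)>0$, so
$H(t)>H(t-k)$. By Remark \ref{shape} this implies $t-k<\nu$, and hence
$H'(t-k)=H(t-k)-H(t-k-d)$. Therefore
$$N(t)-N(t-d)\le H(t)-H(t-k)-H(t-d)+H(t-d-k)\le H'(t)-H'(t-k),$$
and the map is injective. So $z$ is a Lefschetz element for $A/fA$.

For $k=1$ we have $N=h$, so the Hilbert function of $A/(f,z)$ is
$(h(e)-h(e-d))_+$. This is of decreasing type by Lemma \ref{dectype}. Thus
$A/fA$ is admissible.

If $\dim A\le1$, then $H$ is eventually constant, so $H'(t_0)=0$ for some
$t_0>0$. The finitely many conditions with $m+d\le t_0$ and $k\le t_0+1$ give
$(A/fA)_{t_0}=0$, and they imply all the others.
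\prfend

\begin{remark}\label{truncation}\rm
A graded quotient of $R$ which vanishes in some degree vanishes in all larger
degrees. So in Theorem \ref{relative} the Hilbert series of $A/fA$ is
$[(1-T^d)\sum H(t)T^t]_+$.

Moreover, for any series $P$ with constant term $1$ we have
$[(1-T^d)[P]_+]_+=[(1-T^d)P]_+$. Indeed, suppose that the first nonpositive
coefficient of $P$ is in degree $j$. Then $(1-T^d)[P]_+$ and $(1-T^d)P$ agree
below degree $j$, and both have a nonpositive coefficient in degree $j$.
\end{remark}

\begin{thm}\label{main}
Let $f_1,\ldots,f_r\in\CC[x,y,z]$ be general split forms of arbitrary positive
degrees $d_1,\ldots,d_r$. Then $R/(f_1,\ldots,f_r)$ has the strong Lefschetz
property, and its Hilbert series is
$$\left[\frac{(1-T^{d_1})\cdots(1-T^{d_r})}{(1-T)^3}\right]_+.$$
The Hilbert series is the same if any set of at most four of the $f_i$ is
replaced by powers of general linear forms, of the same degrees.
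\end{thm}

\prf Put $A^{(i)}=R/(f_1,\ldots,f_i)$. Starting from $A^{(0)}=R$ and applying
Theorem \ref{relative} $r$ times, we find split forms for which every $A^{(i)}$
is admissible and $f_i$ has maximal rank on $A^{(i-1)}$ in each degree. By
Remark \ref{truncation}, $A^{(r)}$ has the stated Hilbert series.

We must check that the conclusion holds on an open set. For $r\le2$ this is
clear, since general split forms are a regular sequence and a general linear
form is then a nonzerodivisor on $A^{(r)}$. For $r\ge3$ the stated series is a
polynomial, so our example vanishes in some degree $t_0$. It is then enough
that each $f_i$ have maximal rank on $A^{(i-1)}$, and that each power of $z$
have maximal rank on $A^{(r)}$, in the degrees up to $t_0$. These are finitely
many conditions, each of them open on the locus where the preceding ones hold.

We turn to the last assertion. It is clear for $r\le3$, where the forms are a
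regular sequence, so let $r\ge4$. Number the forms so that those to be replaced
by powers are among $f_1,f_2,f_3,f_r$. Take $f_1,f_2,f_3$ to be powers of three
independent linear forms. By Stanley's theorem \cite{St}, an Artinian monomial
complete intersection has the strong Lefschetz property in characteristic zero.
So $A^{(3)}$ has this property. It has the same Hilbert function as the
admissible algebra defined by three general split forms of the same degrees,
hence it is admissible too. Choose $f_4,\ldots,f_{r-1}$ by Theorem
\ref{relative}, and let $f_r$ be a power of a Lefschetz element for
$A^{(r-1)}$. Every $f_i$ has maximal rank on $A^{(i-1)}$, so the Hilbert series
is as stated. This example belongs to the irreducible family under
consideration, and we conclude by openness as before.
\prfend

By Example \ref{fivecubes}, the last assertion is false for five powers.

\begin{remark}\label{fields}\rm
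The open sets in Theorem \ref{main} are given by the nonvanishing of
polynomials with rational coefficients. So the theorem holds over every field
of characteristic zero, and the lines can be chosen rational.

By \cite{HW}, if an Artinian quotient of $R$ has the strong Lefschetz property,
then its reverse lexicographic generic initial ideal is the unique almost
reverse lexicographic ideal with the same Hilbert function. Hence for $r\ge3$
general split forms have the same generic initial ideal as general forms.
\end{remark}

The induction need not start from $R$. Let $X\subset\PP2$ be a nonempty
zero-dimensional scheme, with saturated ideal $I_X$. The equation of any line
missing $X$ is a nonzerodivisor on $R/I_X$, and hence a Lefschetz element. The
function $h$ is then the $h$-vector of $X$. It is of decreasing type for a
complete intersection, for a single fat point and for a set of general points.

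\begin{cor}\label{points}
Let $X\subset\PP2$ be a nonempty zero-dimensional scheme whose $h$-vector is of
decreasing type, and let $H_X(T)$ be the Hilbert series of $R/I_X$. If
$f_1,\ldots,f_r$ are general split forms of degrees $d_1,\ldots,d_r$, with
$r\geq1$, then $R/(I_X+(f_1,\ldots,f_r))$ has the strong Lefschetz property and
has Hilbert series
$$\left[(1-T^{d_1})\cdots(1-T^{d_r})\,H_X(T)\right]_+.$$
The same is true for general forms. In particular, if $g_1,g_2$ is any regular
sequence of forms and $f$ is a general form, or a general split form, of any
positive degree, then $R/(g_1,g_2,f)$ has the strong Lefschetz property.
\end{cor}

\prf Apply Theorem \ref{relative} $r$ times, starting from $R/I_X$, and use
Remark \ref{truncation}. The resulting algebra is Artinian. So, as in the proof
of Theorem \ref{main}, the conclusion follows from finitely many open
conditions. These hold for general split forms, and therefore also for general
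forms.
\prfend

We close by showing that the hypothesis on $h$ cannot be dropped from Theorem
\ref{relative} or Corollary \ref{points}.

\begin{example}\label{collinear}\rm
Let $X$ consist of five collinear points and a sixth point off their line, and
let $A=R/I_X$. Then $H=(1,3,4,5,6,6,\ldots)$, and $h=(1,2,1,1,1)$ is not of
decreasing type. For a general cubic $f$, split or not, $A/fA$ has dimension
$3$ in both degree $1$ and degree $4$.

Let $\ell$ be any linear form. The space $fR_1+\ell^3R_1$ restricts to a space
of dimension at most $4$ on the five collinear points, whereas these points
impose five independent conditions on quartics. So
$\ell^3:(A/fA)_1\to(A/fA)_4$ is not onto, and $A/fA$ does not have the strong
Lefschetz property.
\end{example}

\end{document}
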